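\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\let\eps=\varepsilon
\let\wt=\widetilde
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\div{\operatorname{div}}
\def\ddj{\dot\Delta_j}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Large volume viscosity: a short proof]{Compressible flows with large volume viscosity: a short proof of the Danchin--Mucha theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Danchin and Mucha on large global solutions of the compressible Navier-Stokes equations with large volume viscosity, and on their incompressible limit, in critical Besov spaces over $\R^d$, $d\geq2$. It consists of two linear energy estimates and a continuity argument for a single quantity. In the plane, the viscosity threshold drops from a double to a single exponential of the data. One assertion of the original statement, the integrability of $v_t$ on the whole time half-line, is shown to be false; it holds for $v_t+P'(1)\nabla\varrho$.
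\end{abstract}
\maketitle

\section{Introduction}

The density $\varrho$ and velocity $v$ of a barotropic viscous fluid filling $\R^d$, $d\geq2$, obey
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\varrho_t+\div(\varrho v)=0,\\[3pt]
\varrho(v_t+v\cdot\nabla v)-\mu\Delta v-(\lambda+\mu)\nabla\div v+\nabla P(\varrho)=0,\\[3pt]
(\varrho,v)|_{t=0}=(\varrho_0,v_0).
\end{array}\right.
\end{equation}
We take a smooth pressure law and constant viscosities, with
$$
P'(1)>0,\qquad \mu>0\quad\hbox{and}\quad \nu:=\lambda+2\mu>0.
$$

Global strong solutions near the rest state $(1,0)$ were constructed by Matsumura and Nishida \cite{MN}, and later at critical regularity by Danchin \cite{D1}. In \cite{DM}, Danchin and Mucha removed the smallness assumption on the velocity when $\nu$ is large. In that regime $v$ stays close to the solution of
\begin{equation}\label{NS}
V_t+\cP(V\cdot\nabla V)-\mu\Delta V=0,\qquad V|_{t=0}=V_0:=\cP v_0,
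\end{equation}
and is global provided $V$ is. Here $\cQ:=\nabla\Delta^{-1}\div$ and $\cP:={\rm Id}-\cQ$ are the projectors onto potential and divergence-free fields. The purpose of this note is to prove their theorem in a simpler way.
\medbreak
We set $s:=d/2-1$, $a:=\varrho-1$, and assume that
\begin{equation}\label{data}
a_0:=\varrho_0-1\in\dot B^s_{2,1}\cap\dot B^{s+1}_{2,1}\quad\hbox{and}\quad v_0\in\dot B^s_{2,1}.
\end{equation}
The distance to the incompressible flow will be measured by the following quantities, in which time runs over $\R_+$:
\begin{align*}
X_0&:=\|(a_0,\cQ v_0)\|_{\dot B^s_{2,1}}+\nu\|a_0\|_{\dot B^{s+1}_{2,1}},\\
\cX&:=\|(a,\cQ v)\|_{L_\infty(\dot B^s_{2,1})}+\nu\|a\|_{L_\infty(\dot B^{s+1}_{2,1})}+\sqrt\nu\,\|a\|_{L_2(\dot B^{s+1}_{2,1})}\\
&\qquad+\|(\cQ v_t+P'(1)\nabla a,\ \nu\nabla^2\cQ v)\|_{L_1(\dot B^s_{2,1})},\\
\cZ&:=\|\cP v-V\|_{L_\infty(\dot B^s_{2,1})}+\|(\cP v_t-V_t,\ \mu\nabla^2(\cP v-V))\|_{L_1(\dot B^s_{2,1})}.
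\end{align*}
We begin with the plane, where $s=0$ and $V$ is the global finite energy solution of \eqref{NS}.

\begin{thm}\label{th:2D}
Let $d=2$. There is a constant $C_0\geq1$, depending only on $P$, with the following property. Assume \eqref{data} and put
\begin{equation}\label{M2}
M:=\|V_0\|_{\dot B^0_{2,1}}+\mu^{-1}\|V_0\|_{L_2}^2.
\end{equation}
If
\begin{equation}\label{cond}
D:=C_0\,e^{C_0M/\mu}(X_0+\mu)\leq\sqrt{\mu\nu},
\end{equation}
then \eqref{CNS} has exactly one global solution in the class
\begin{equation}\label{class}
\begin{array}{c}
v\in\cC_b(\R_+;\dot B^s_{2,1}),\qquad v_t+P'(1)\nabla a,\ \nabla^2v\in L_1(\R_+;\dot B^s_{2,1}),\\[1ex]
a\in\cC_b(\R_+;\dot B^s_{2,1}\cap\dot B^{s+1}_{2,1})\cap L_2(\R_+;\dot B^{s+1}_{2,1}),
\end{array}
\end{equation}
and this solution satisfies
\begin{equation}\label{bound}
\cX+\sqrt{\nu/\mu}\;\cZ\leq D.
\end{equation}
\end{thm}

In \cite{DM}, the role of \eqref{M2} is played by $C\|V_0\|_{\dot B^0_{2,1}}\exp(C\mu^{-4}\|V_0\|_{L_2}^4)$. That number is larger, since $\|V_0\|_{L_2}\leq\|V_0\|_{\dot B^0_{2,1}}$ and $1+x\leq2e^{x^4}$. When $\varrho_0=1$, the number $D$ does not depend on $\nu$, and \eqref{bound} yields the incompressible limit.

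\begin{cor}\label{cor}
Let $d=2$, $\varrho_0=1$ and $v_0\in\dot B^0_{2,1}$. For all $\nu\geq D^2/\mu$ the solution of \eqref{CNS} is global, and
\begin{equation}\label{rate}
\|\varrho-1\|_{L_\infty(\dot B^{s+1}_{2,1})}+\|\nabla^2\cQ v\|_{L_1(\dot B^s_{2,1})}\leq D/\nu\leq\sqrt{\mu/\nu},\qquad
\cZ\leq D\sqrt{\mu/\nu}.
\end{equation}
\end{cor}

In higher dimension, the global regularity of $V$ becomes a hypothesis.

\begin{thm}\label{th:dD}
Let $d\geq3$ and assume \eqref{data}. Suppose that \eqref{NS} has a solution $V$ in $\cC_b(\R_+;\dot B^s_{2,1})$, and put
\begin{equation}\label{Md}
M:=\|V\|_{L_\infty(\R_+;\dot B^s_{2,1})}+\mu\|\nabla^2V\|_{L_1(\R_+;\dot B^s_{2,1})}.
\end{equation}
There is $C_0=C_0(d,P)\geq1$ such that, under Condition \eqref{cond}, System \eqref{CNS} has exactly one global solution in the class \eqref{class}. It satisfies \eqref{bound}, hence also \eqref{rate}.
\end{thm}

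These results are Theorems 1.1 and 1.2 of \cite{DM}. We refer to the arXiv version of March 2016, where $D=Ce^{CM}(X_0+M^2+\mu^2)$; the journal version, as quoted in \cite{CZ}, has the larger factor $e^{C(M+M^2)}$. All the conclusions of \cite{DM} follow from ours, subject to two corrections.
\begin{itemize}
\item It is stated there that $v_t$ and $\cQ v_t$ belong to $L_1(\R_+;\dot B^s_{2,1})$. By \eqref{class} this is true on bounded time intervals. On $\R_+$ it is \emph{false}, because of long sound waves: Proposition \ref{p:vt} gives a counterexample. This is why the term $P'(1)\nabla a$ appears above. The same combination is estimated in \cite{CZ}.
\item The proof in \cite{DM} is written for $\mu=P'(1)=1$, so its constant $C$ depends on $\mu$ and $P$. The dependence on $\mu$ cannot be removed (Remark \ref{r:mu}), and \eqref{cond} makes it explicit. Also, in that proof as in \eqref{rate}, the constant in the convergence rate of $\cP v$ depends on the data.
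\end{itemize}

The theorem was extended to $L_p$ type spaces by Chen and Zhai \cite{CZ}, and to magnetohydrodynamics by Ciampa, Donatelli and Pellecchia \cite{CDP}. Large density variations in dimension two are treated, in other functional settings, in \cite{DM2,LX}. The proofs in \cite{CZ,CDP} retain the scheme of \cite{DM}. One expands both projections of the momentum equation around $V$, estimates the resulting terms one by one, and closes coupled nonlinear inequalities for four functionals by tuning a large and a small threshold.
\medbreak
Our argument avoids this scheme by means of two observations.

The first is that Condition \eqref{cond} makes $(a,v-V)$ \emph{small} in $L_2(\dot B^{d/2}_{2,1})$, although $\cQ v$ may be large in $L_\infty(\dot B^{d/2-1}_{2,1})$. We build the continuity argument on the small norm. The whole term $v\cdot\nabla v$ is then a force of known size for $(a,\cQ v)$, and need not be expanded. As a result the estimates are triangular: $(a,\cQ v)$ is bounded by the data, and $\cP v-V$ is bounded by $(a,\cQ v)$. There is no parameter to tune.

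The second is that, if $w:=\cQ v+\nu\nabla a$ is added as a third, redundant unknown, then the system for $(a,\cQ v,w)$ is controlled by its plain $L_2$ energy, and convection has to be kept in the equation for $w$ only. One inequality, \eqref{sources} below, bounds all the source terms.

The field $w$ is a linearized form of the Bresch--Desjardins velocity \cite{BD}, and the use of two velocities in one energy comes from \cite{BDZ}. Once the square $|w|^2$ is expanded, our energy is the quadratic form of \cite{DM}, which goes back to \cite{D1}. The dyadic energy estimate for $\cP v-V$ is also used in \cite{DM}. No result of that paper is assumed here.
\medbreak
Section \ref{s:not} lists the textbook facts on Besov spaces that we need. The two theorems are proved together in Section \ref{s:proof}. The Appendix contains the bound on planar incompressible flows behind \eqref{M2}, and the examples that justify the two corrections.

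\section{Notation and basic facts on Besov spaces}\label{s:not}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(\R^d)$. Fix a smooth radial function $\varphi\geq0$, supported in $\{3/4\leq|\xi|\leq8/3\}$, with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. Let $\ddj$ be the Fourier multiplier with symbol $\varphi(2^{-j}\cdot)$, and set $z_j:=\ddj z$. The space $\dot B^\sigma_{2,1}$ consists of the tempered distributions $z$ whose low frequency cut-offs $z-\sum_{j\geq J}z_j$ tend to $0$ uniformly as $J\to-\infty$, and for which
$$
\|z\|_{\dot B^\sigma_{2,1}}:=\sum_{j\in\Z}2^{j\sigma}\|z_j\|<\infty.
$$
Only three exponents occur, so we abbreviate
$$
B_m:=\dot B^{s+m}_{2,1},\qquad |z|_m:=\|z\|_{B_m},\qquad L_r^tB_m:=L_r(0,t;B_m),\qquad m=0,1,2.
$$
The notation $A\lesssim B$ means $A\leq CB$ with $C=C(d,P)$, and $A\approx B$ means $A\lesssim B\lesssim A$.

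The projectors $\cP$ and $\cQ$ are orthogonal in $L_2$ and commute with $\ddj$, so they do not increase $|\cdot|_m$. The Bernstein and Cauchy-Schwarz inequalities give
\begin{equation}\label{basic}
\|\nabla z_j\|\approx2^j\|z_j\|,\qquad\|z\|_{L_\infty}\lesssim|z|_1,\qquad|z|_1^2\leq|z|_0|z|_2.
\end{equation}
We fix $\eta=\eta(d)\in(0,1]$ such that $|z|_1\leq\eta$ implies $\|z\|_{L_\infty}\leq1/2$. For $d\geq2$, the standard product, composition and commutator estimates read as follows (see \cite[Chapter 2]{BCD}; the last one is the homogeneous form of Lemma 2.100 there):
\begin{gather}
|yz|_m\lesssim|y|_1|z|_m\quad\hbox{for } m=0,1,\label{prod}\\
|\Phi(z)|_1\leq C_\Phi|z|_1\quad\hbox{if }\ |z|_1\leq\eta,\ \ \Phi\in\cC^\infty((-1,1))\ \hbox{ and }\ \Phi(0)=0,\label{comp}\\
\sum_j2^{js}\|[\ddj,v\cdot\nabla]z\|\lesssim|v|_2|z|_0.\label{com}
\end{gather}
Put $R_j(v,z):=\|[\ddj,v\cdot\nabla]z\|+\frac12\|\div v\|_{L_\infty}\|z_j\|$. An integration by parts and \eqref{com} show that
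\begin{equation}\label{conv}
|\langle(v\cdot\nabla z)_j,z_j\rangle|\leq R_j(v,z)\|z_j\|\quad\hbox{and}\quad\sum_j2^{js}R_j(v,z)\lesssim|v|_2|z|_0.
\end{equation}
All our energy inequalities will be integrated by means of the next elementary lemma.

\begin{lem}\label{l:ode}
Let $E,F,H$ be nonnegative functions on $[0,t]$, with $E^2$ absolutely continuous and $F,H$ integrable. Assume that $\frac12(E^2)'+H\leq FE$ and $H\geq\omega E^2$ for some constant $\omega\geq0$. Then each of the numbers
$$
\sup_{[0,t]}E,\qquad\omega\int_0^tE\,d\tau,\qquad\Bigl(\int_0^tH\,d\tau\Bigr)^{1/2}
$$
is at most $I:=E(0)+\int_0^tF\,d\tau$.
\end{lem}
\begin{proof}
The function $E_\delta:=(E^2+\delta^2)^{1/2}$ satisfies $E_\delta'+\omega E^2/E_\delta\leq F$. Integrating and letting $\delta\to0$ gives the first two bounds. Then $\int_0^tH\leq\frac12E(0)^2+I\int_0^tF\leq I^2$.
\end{proof}

\section{The proof of the theorems}\label{s:proof}

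With $c:=\sqrt{P'(1)}$, the pair $(\varrho,v/c)(\mu t/c^2,\mu x/c)$ solves \eqref{CNS} with viscosities $1$, $\lambda/\mu$ and pressure $P/c^2$. This change divides $\nu$ by $\mu$. It also divides $X_0$, $M$, $\cX$ and $\cZ$ by $\mu$, up to factors bounded above and below in terms of $d$ and $c$. We may therefore assume that $\mu=P'(1)=1$. Condition \eqref{cond} becomes
\begin{equation}\label{eps}
\eps:=\frac{X_0+1}{\sqrt\nu}\leq C_0^{-1}e^{-C_0M}.
\end{equation}
We take $C_0\geq2/\eta$, so that $\nu\geq1$ and $|a_0|_1\leq\eps\leq\eta/2$. \emph{The letter $K$ stands for any quantity of the form $Ce^{CM}$, where $C=C(d,P)$ does not depend on $C_0$ and may change from line to line.} By \eqref{Md} if $d\geq3$, by Theorem \ref{th:NS} if $d=2$, and by \eqref{basic}, we have
\begin{equation}\label{V}
\|V\|_{L_2(\R_+;B_1)}+\|V\|_{L_1(\R_+;B_2)}\lesssim M.
\end{equation}

We use the following local result \cite[Theorem 2 of the arXiv version]{D2}. If $a_0\in B_1$, $\inf\varrho_0>0$ and $v_0\in B_0$, then for some $T>0$ System \eqref{CNS} has a unique solution with $\varrho$ bounded away from zero and
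\begin{equation}\label{loc}
a\in\cC([0,T];B_1),\qquad v\in\cC([0,T];B_0),\qquad v_t,\nabla^2v\in L_1^TB_0.
\end{equation}
Let $[0,T_\star)$ be the maximal interval of existence. For $T<T_\star$, we have $v\in L_2^TB_1$, hence $a_t=-\div(v+av)\in L_2^TB_0$. Thus $a$ is also continuous with values in $B_0$.
\medbreak
Write $v=V+p+q$, with $p:=\cP v-V$ and $q:=\cQ v$. The continuity argument will concern
$$
N(t):=\|a\|_{L_\infty^tB_1}+\|(a,v-V)\|_{L_2^tB_1}+\|v-V\|_{L_1^tB_2}.
$$
In Steps 1 and 2 we fix $T<T_\star$ and \emph{assume that $N(T)\leq\eta$}. By \eqref{V}, this gives
\begin{equation}\label{boot}
\|(a,v,V)\|_{L_2^TB_1}+\|(v,V)\|_{L_1^TB_2}\lesssim M+1.
\end{equation}
We shall estimate
\begin{align*}
Z(t)&:=\|p\|_{L_\infty^tB_0}+\|p\|_{L_2^tB_1}+\|p\|_{L_1^tB_2},\\
X(t)&:=\sum_j2^{js}\sup_{[0,t]}\|(a_j,\nu\nabla a_j,q_j)\|+\sqrt\nu\,\|(a,q)\|_{L_2^tB_1}+\nu\|q\|_{L_1^tB_2}.
\end{align*}
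Since $\nabla\div v=\Delta q$, the viscous term is $\cL v:=\Delta v+(\nu-1)\Delta q$. After division by $\varrho$, the momentum equation reads
\begin{equation}\label{mom}
v_t+v\cdot\nabla v-\cL v+\nabla a=r:=-\frac a{1+a}\,\cL v+\Bigl(1-\frac{P'(1+a)}{1+a}\Bigr)\nabla a.
\end{equation}
On $[0,T]$, Inequalities \eqref{prod} and \eqref{comp} yield
\begin{equation}\label{r}
|r|_0\lesssim|a|_1\bigl(|v|_2+\nu|q|_2+|a|_1\bigr).
\end{equation}

\subsubsection*{Step 1. The divergence-free part}

Apply $\cP$ to \eqref{mom} and subtract \eqref{NS}. Because $v\cdot\nabla v-V\cdot\nabla V=v\cdot\nabla(p+q)+(p+q)\cdot\nabla V$, we find that $p(0)=0$ and
\begin{equation}\label{p}
p_t-\Delta p=\cP(k-v\cdot\nabla p-p\cdot\nabla V),\qquad k:=r-v\cdot\nabla q-q\cdot\nabla V.
\end{equation}
Test the $j$-th block of this equation with $p_j=\cP p_j$. By \eqref{conv},
$$
\frac12\frac d{dt}\|p_j\|^2+\|\nabla p_j\|^2\leq\bigl(\|k_j\|+R_j(v,p)+\|(p\cdot\nabla V)_j\|\bigr)\|p_j\|.
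$$
We apply Lemma \ref{l:ode} with $\omega\approx4^j$ and sum with the weights $2^{js}$, using Minkowski's inequality for the $L_2$ norm in time. With \eqref{prod} and \eqref{conv}, this gives
$$
Z(t)\lesssim\|k\|_{L_1^TB_0}+\int_0^t|(v,V)|_2\,Z\,d\tau\qquad\hbox{for } t\leq T.
$$
Hence $Z(T)\leq K\|k\|_{L_1^TB_0}$, by Gronwall's lemma and \eqref{boot}. The same bound follows for $\|p_t\|_{L_1^TB_0}$, since \eqref{p} gives $|p_t|_0\lesssim|p|_2+|k|_0+|v|_1|p|_1+|V|_2|p|_0$. Finally, by \eqref{r} and \eqref{prod},
$$
|k|_0\lesssim|a|_1|v|_2+|(a,v,V)|_1\,|(a,q)|_1+\nu|a|_1|q|_2.
$$
By \eqref{boot}, the integrals of these three terms over $[0,T]$ are at most $KX(T)/\nu$, $KX(T)/\sqrt\nu$ and $CX(T)^2/\nu$. Therefore
\begin{equation}\label{step1}
Z(T)+\|p_t\|_{L_1^TB_0}\leq K\Bigl(\frac{X(T)}{\sqrt\nu}+\frac{X(T)^2}\nu\Bigr).
\end{equation}

\subsubsection*{Step 2. The density and the potential part}

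Let $w:=q+\nu\nabla a$. Then
\begin{equation}\label{sys}
\left\{\begin{array}{l}
a_t+\div q=g:=-\div(av),\\[3pt]
q_t-\nu\Delta q+\nabla a=f:=\cQ(r-v\cdot\nabla v),\\[3pt]
w_t+v\cdot\nabla w+\nabla a=h:=f+v\cdot\nabla q-\nu\sum_i\partial_ia\,\nabla v^i-\nu\nabla(a\div v).
\end{array}\right.
\end{equation}
The first line is the mass equation, and the second is the potential part of \eqref{mom}. To get the third, add $\nu\nabla$ of the first line to the second. The terms $\nu\nabla\div q$ and $-\nu\Delta q$ cancel, and we use
$$
\nu\nabla(v\cdot\nabla a)=v\cdot\nabla(w-q)+\nu\sum_i\partial_ia\,\nabla v^i.
$$
By \eqref{prod} and \eqref{r}, and because $\nu\geq1$ and $|q|_m\leq|v|_m$,
\begin{equation}\label{sources}
|(f,g,h)|_0\lesssim|a|_1^2+|v|_1^2+\nu|a|_1|v|_2.
\end{equation}

Test the $j$-th blocks of the three equations with $2a_j$, $q_j$ and $w_j$. The coupling terms add up to
$$
2\langle\div q_j,a_j\rangle+\langle\nabla a_j,q_j+w_j\rangle=\langle\nabla a_j,w_j-q_j\rangle=\nu\|\nabla a_j\|^2.
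$$
Thus, by \eqref{conv}, we have $\frac12(E_j^2)'+H_j\leq F_jE_j$ with
\begin{gather*}
E_j^2:=2\|a_j\|^2+\|q_j\|^2+\|w_j\|^2,\qquad H_j:=\nu\|\nabla a_j\|^2+\nu\|\nabla q_j\|^2,\\
F_j:=2\|g_j\|+\|f_j\|+\|h_j\|+R_j(v,w).
\end{gather*}
Clearly $E_j\approx\|(a_j,\nu\nabla a_j,q_j)\|$, so that $E_j^2\lesssim(\nu^{-1}4^{-j}+\nu)H_j$. Lemma \ref{l:ode} now gives
\begin{equation}\label{block}
\sup_{[0,t]}E_j+\min(\nu4^j,\nu^{-1})\int_0^tE_j\,d\tau+\Bigl(\int_0^tH_j\,d\tau\Bigr)^{1/2}\lesssim I_j(t):=E_j(0)+\int_0^tF_j\,d\tau.
\end{equation}
We also have
\begin{equation}\label{smooth}
\nu4^j\int_0^t\|q_j\|\,d\tau\lesssim I_j(t).
\end{equation}
If $\nu2^j\leq1$, this is contained in \eqref{block}. If $\nu2^j>1$, then \eqref{block} shows that $\int_0^t\|\nabla a_j\|\lesssim\nu^{-1}\int_0^tE_j\lesssim I_j(t)$. In that case \eqref{smooth} follows from Lemma \ref{l:ode} and the second line of \eqref{sys} alone, which gives
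$$
\frac12\frac d{dt}\|q_j\|^2+\nu\|\nabla q_j\|^2\leq(\|f_j\|+\|\nabla a_j\|)\|q_j\|.
$$

Set $I:=\sum_j2^{js}I_j$. Summing \eqref{block} and \eqref{smooth}, then using \eqref{sources} and \eqref{conv}, we obtain
$$
X(t)\lesssim I(t)\lesssim X_0+\|(a,v)\|_{L_2^TB_1}^2+\int_0^t|v|_2\bigl(|q|_0+\nu|a|_1\bigr)\,d\tau\qquad\hbox{for } t\leq T.
$$
The right-hand side is finite by \eqref{loc}, and $|q|_0+\nu|a|_1\lesssim X\lesssim I$. So Gronwall's lemma and \eqref{boot} give $I(T)\leq K(X_0+1)$. As $q_t+\nabla a=\nu\Delta q+f$ and $\|f\|_{L_1^TB_0}\leq I(T)$, we conclude that
\begin{equation}\label{step2}
X(T)+\|q_t+\nabla a\|_{L_1^TB_0}\leq K(X_0+1)=K\eps\sqrt\nu.
\end{equation}

\subsubsection*{Step 3. Global existence}

Insert \eqref{step2} in \eqref{step1}. Since $\eps\leq1$, we get
\begin{equation}\label{final}
Z(T)+\|p_t\|_{L_1^TB_0}\leq K\eps,\qquad\hbox{whence}\qquad N(T)\lesssim\nu^{-1/2}X(T)+Z(T)\leq K\eps.
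\end{equation}
By \eqref{eps}, if $C_0$ is large enough in terms of $d$ and $P$, then $N(T)\leq\eta$ implies $N(T)\leq\eta/2$. The function $N$ is continuous and $N(0)=|a_0|_1\leq\eta/2$. Hence $N\leq\eta/2$ on $[0,T_\star)$, and \eqref{step2} and \eqref{final} hold for all $T<T_\star$.

Suppose that $T_\star<\infty$. Then $a_t=-\div(v+av)$ and $v_t=V_t+p_t+(q_t+\nabla a)-\nabla a$ belong to $L_1(0,T_\star;B_0)$, so $(a,v)(t)$ converges in $B_0$ as $t\to T_\star$. By \eqref{step2}, the series $\sum_j2^{j(s+1)}\sup_{t<T_\star}\|a_j(t)\|$ is finite, so $a(t)$ converges in $B_1$ too, by dominated convergence. The limit density is at least $1/2$. The local result then extends the solution past $T_\star$, a contradiction.

Thus $T_\star=\infty$. Inequalities \eqref{step2} and \eqref{final} give \eqref{class} and $\cX+\sqrt\nu\,\cZ\leq K(X_0+1)$, which is \eqref{bound} for large $C_0$. Finally, any solution in the class \eqref{class} satisfies \eqref{loc} for all $T$, and its density stays away from zero because $\div v\in L_1(\R_+;L_\infty)$. Uniqueness therefore follows from the local result. Theorems \ref{th:2D} and \ref{th:dD} are proved. \qed

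\section{Appendix}

We first prove the bound on planar incompressible flows that was used in \eqref{V}. Recall from \cite{Leray,La} (see also \cite[Chapter 5]{BCD}) that a divergence-free $V_0\in L_2(\R^2)$ generates a unique solution $V\in\cC_b(\R_+;L_2)\cap L_2(\R_+;\dot H^1)$ of \eqref{NS}, and that
\begin{equation}\label{energy}
2\mu\int_0^\infty\|\nabla V\|^2\,dt\leq\|V_0\|^2.
\end{equation}
The persistence of $\dot B^0_{2,1}$ regularity is known \cite{D3,DM}. Our proof follows the dyadic energy argument of Chemin and Gallagher \cite[Section 3]{CG}, with the commutator written in terms of increments in the manner of Constantin, E and Titi \cite{CET}. It needs neither Gronwall's lemma nor any additional regularity of $V$.

\begin{thm}\label{th:NS}
If $V_0\in\dot B^0_{2,1}(\R^2)$ is divergence-free, then $V\in\cC_b(\R_+;\dot B^0_{2,1})$ and
$$
\|V\|_{L_\infty(\R_+;\dot B^0_{2,1})}+\mu\|V\|_{L_1(\R_+;\dot B^2_{2,1})}\lesssim\|V_0\|_{\dot B^0_{2,1}}+\mu^{-1}\|V_0\|^2.
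$$
\end{thm}
\begin{proof}
Let $\psi_j=4^j\psi(2^j\cdot)$ be the convolution kernel of $\ddj$, and let $\delta_yV:=V(\cdot-y)-V$. Expanding the product below, and using $\div V=0$ and $\int\nabla\psi_j=0$, we see that
$$
S_j:=(V\cdot\nabla V)_j-V\cdot\nabla V_j=\int_{\R^2}\bigl(\nabla\psi_j(y)\cdot\delta_yV\bigr)\,\delta_yV\,dy.
$$
As $\psi$ is a Schwartz function, $\sum_j|\nabla\psi_j(y)|\lesssim|y|^{-3}$. The embedding $\dot H^{1/2}(\R^2)\subset L_4$ then gives
$$
\sum_j\|S_j\|\lesssim\int\|\delta_yV\|_{L_4}^2\frac{dy}{|y|^3}
\lesssim\int|\xi|\,|\widehat V(\xi)|^2\Bigl(\int|e^{-iy\cdot\xi}-1|^2\frac{dy}{|y|^3}\Bigr)d\xi\lesssim\|\nabla V\|^2,
$$
because the inner integral converges and, by rotation and scaling, is a constant multiple of $|\xi|$. Now $\langle V\cdot\nabla V_j,V_j\rangle=0$, so \eqref{NS} implies
$$
\frac12\frac d{dt}\|V_j\|^2+\mu\|\nabla V_j\|^2\leq\|S_j\|\,\|V_j\|.
$$
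By Lemma \ref{l:ode},
$$
\sum_j\Bigl(\sup_{\R_+}\|V_j\|+\mu4^j\int_0^\infty\|V_j\|\,dt\Bigr)\lesssim\|V_0\|_{\dot B^0_{2,1}}+\int_0^\infty\|\nabla V\|^2\,dt,
$$
and \eqref{energy} gives the estimate. It also follows that $\sum_jV_j$ converges in $\dot B^0_{2,1}$ uniformly in time, which proves continuity.
\end{proof}

The rest of this section justifies the two corrections listed in the introduction. It plays no part in the proof of the theorems.

\begin{prop}\label{p:vt}
Let $\mu=P'(1)=1$ and $\varrho_0=1$, and let $(\varrho,v)$ be given by Theorem \ref{th:2D} or \ref{th:dD}. If $v_t\in L_1(\R_+;B_0)$, or equivalently $\cQ v_t\in L_1(\R_+;B_0)$, then
\begin{equation}\label{nec}
c_j:=2^{js}\|\ddj\cQ v_0\|=O(2^{j/3})\quad\hbox{as }\ j\to-\infty.
\end{equation}
In every dimension $d\geq2$, there are arbitrarily small $v_0\in B_0$ that satisfy the hypotheses of the theorems for all large $\nu$ and violate \eqref{nec}.
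\end{prop}
\begin{proof}
In this proof, $C$ may depend on the solution and on $\nu$. If $v_t\in L_1(\R_+;B_0)$, then $a\in L_1(\R_+;B_1)$ by \eqref{class}. Eliminating $(\varrho v)_t$ from \eqref{CNS}, we get
$$
a_{tt}-\Delta a=\div\div G,\qquad G:=\varrho v\otimes v+\bigl(P(1+a)-P(1)-a-\nu\div v\bigr){\rm Id},
$$
with $a(0)=0$ and $a_t(0)=-\div v_0$. By \eqref{prod}, \eqref{comp} and \eqref{class}, we have $|G|_0\leq C|(a,v)|_1$, so $G\in L_2(\R_+;B_0)$. Put $\Lambda:=(-\Delta)^{1/2}$ and $b:=-\Lambda^{-1}\div v_0$, so that $2^{js}\|b_j\|=c_j$. Duhamel's formula gives
$$
2^{js}\|a_j(t)-\sin(t\Lambda)b_j\|\leq C2^j\int_0^t|G|_0\,d\tau\leq C2^j\sqrt t.
$$
For $T\geq2^{-j}$ and $|\xi|\geq\frac342^j$, we have $\int_0^T\sin^2(t|\xi|)\,dt\geq T/6$. By Plancherel's theorem,
$$
\|b_j\|\int_0^T\|\sin(t\Lambda)b_j\|\,dt\geq\int_0^T\|\sin(t\Lambda)b_j\|^2\,dt\geq\frac T6\|b_j\|^2.
$$
Consequently,
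$$
Tc_j/6\leq2^{-j}\|a\|_{L_1(\R_+;B_1)}+C2^jT^{3/2}.
$$
For $j\leq0$, the choice $T=2^{-4j/3}$ gives \eqref{nec}.

Now let $z\neq0$ be a Schwartz gradient field, as small as we like, with Fourier support in $\{4/3<|\xi|<3/2\}$. On that set $\varphi=1$. Take
$$
v_0:=\sum_{n\geq1}n^{-2}2^{-n}z(2^{-n}\cdot).
$$
Then $c_{-n}=n^{-2}\|z\|$ for $n\geq1$, and $c_j=0$ for $j\geq0$. So $v_0\in B_0$ and \eqref{nec} fails. Since $V=0$, Condition \eqref{cond} holds for all large $\nu$.
\end{proof}

\begin{rmk}\label{r:mu}
The theorems cannot hold with $D=Ce^{CM}(X_0+M^2+\mu^2)$ and $C$ independent of $\mu$. Indeed, fix a small divergence-free Schwartz field $U$ with $\div(U\cdot\nabla U)\not\equiv0$, and take $\nu=\mu$, $\varrho_0=1$ and $v_0=U(\cdot/\mu)$. As $\mu\to0$ we have $M=O(\mu)$, whether $M$ is defined as here or as in \cite{DM}. Hence $D=O(\mu^2)\leq\sqrt{\mu\nu}$, and we would get $\|(a,\cQ v)\|_{L_\infty(\R_+;B_0)}=O(\mu^2)$. By scaling, this norm is comparable to $\mu$ times the same norm for the solution $(1+\wt a,\wt v)$ with $\mu=\nu=1$ and data $(1,U)$. So $\wt a\equiv0$ and $\div\wt v\equiv0$. The momentum equation then forces $\div(\wt v\cdot\nabla\wt v)\equiv0$, which is false at $t=0$.
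\end{rmk}

\end{document}
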